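\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\;|\;}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Universal families of embedded surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The round metric induces a conformal structure on every smooth closed
surface in $S^3$, so an orientation turns such a surface into a Riemann
surface. We ask which Riemann surfaces arise when the surface is defined
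by one polynomial equation, and how large the degree has to be.

\begin{definition}
 For a smooth function $f\colon S^3\to\R$ we put $Z(f)=f^{-1}\{0\}$. We
 call $f$ \emph{regular} if its gradient on $S^3$ is nonzero along $Z(f)$.
 An \emph{algebraic surface of degree at most $d$} is a connected surface
 $Z(f)$, where $f$ is regular and is the restriction of a real polynomial
 of degree at most $d$.
\end{definition}

Strickland~\cite{St} studied a symmetric case of this question. Put
\[ G=\langle\lambda,\mu,\nu\st
   \lambda^4=\mu^2=\nu^2=(\mu\nu)^2=(\lambda\mu)^2=(\lambda\nu)^2=1\rangle, \]
a group of order $16$. His \emph{cromulent surfaces} are the Riemann
surfaces of genus two with a $G$-action of one particular topological
type, together with a labelling of fourteen special points. The labelling
is unique up to automorphism, so we will suppress it. The basic example is
the curve $PX(a)$ with equation $w^2=z^5-(a^2+a^{-2})z^3+z$, where
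$0<a<1$ and
\[ \lambda(w,z)=(iw,-z)\qquad \mu(w,z)=(-w/z^3,1/z)\qquad
   \nu(w,z)=(\overline w,\overline z). \]
A family is \emph{universal} if every cromulent surface is equivariantly
isomorphic to exactly one member. The main theorems of~\cite{St}
(Theorems~3.7.2 and~4.5.1) say that the family $PX(a)$ is universal, as is
a certain family of quotients of the unit disc. Strickland conjectured
that the same is true of the cubic surfaces
\[ EX(b)=\{x\in S^3\st ((b^{-2}+1)x_3^2-2)x_4+b^{-1}(x_1^2-x_2^2)x_3=0\}
   \qquad(0<b<1). \]
We will show that this conjecture is false, but that another family of
cubic surfaces is universal. The difference lies in the action of $G$.

\begin{definition}
 Put $\lambda(x)=(-x_2,x_1,x_3,-x_4)$ and $\nu(x)=(x_1,-x_2,x_3,x_4)$. We
 extend this to an action of $G$ on $S^3$ in two ways:
 \begin{align*}
  \mu(x)&=(x_1,-x_2,-x_3,-x_4) &&\text{(the \emph{antipodal action})}\\
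  \mu(x)&=(x_1,-x_2,-x_3,\phantom{-}x_4) &&\text{(the \emph{mirror action})}.
 \end{align*}
\end{definition}

The first is the action used in~\cite{St}. We will see in
Proposition~\ref{prop-actions} that these are the only orthogonal actions
that can induce a cromulent structure.

\begin{theorem}\label{thm-cubic}
 Fix $\epsilon$ with $0<\epsilon\leq 1$, and for $0<c<1$ put
 \[ QX(c)=\{x\in S^3\st x_1^2-x_2^2=\epsilon\,c^3(1-c)^3(x_3^2-c)\,x_4\}. \]
 This is an algebraic surface, and it is cromulent for the mirror action.
 Every cromulent surface is isomorphic to $QX(c)$ for some $c$. If
 $\epsilon\leq 10^{-48}$ then $c$ is unique, so the family is universal.
\end{theorem}

With the antipodal action, no family of bounded degree can be universal.

\begin{theorem}\label{thm-antipodal}
 Let $d(a)$ be the least degree of an algebraic surface that is invariant
 under the antipodal action and equivariantly isomorphic to $PX(a)$. There
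 is a constant $C$ such that for all $a\in(0,1)$ we have
 \[ \frac{a}{1+a^2}\log\frac{4(1+a^2)}{1-a^2}\;<\;d(a)\;\leq\;
    C\log\frac{2}{1-a}. \]
 In particular, if $a\geq 0.991$ then $PX(a)$ is not isomorphic to any
 $EX(b)$.
\end{theorem}

Finally, we drop the symmetry and allow any genus. Garsia proved that
every compact Riemann surface has a smooth conformal embedding in
$\R^3$~\cite{Ga1}, and that the image can be taken to be
algebraic~\cite{Ga2}. His argument gives no bound on the degree.
Pinkall~\cite{Pi} pointed this out, and showed that quartic surfaces in
$S^3$ suffice in genus one. We know of no earlier bound in any higher
genus.

\begin{theorem}\label{thm-all}
 For each $g\geq 2$ there is an integer $d$ such that every compact
 Riemann surface of genus $g$ is conformally equivalent to an algebraic
 surface of degree at most $d$ in $S^3$. The least such integer $d_g$
 satisfies $d_g\geq g/11$ for all large $g$.
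\end{theorem}

Stereographic projection then gives surfaces of degree at most $2d_g$ in
$\R^3$. Our proof uses compactness, and does not give an explicit upper
bound for $d_g$. We have not tried to optimise the constant $10^{-48}$.

\subsection{Origins of the methods}

The mirror action consists of symmetries of Lawson's minimal surface of
genus two~\cite{La}. Symmetric conformal embeddings for cyclic groups were
studied by R\"uedy~\cite{Ru} and Costa~\cite{Co}. The idea of wrinkling a
surface and then applying a fixed point theorem in Teichm\"uller space is
Garsia's. Our wrinkles in Section~\ref{sec-all} are the corrugations of
Nash and Kuiper~\cite{Na,Ku}, which Boukholkhal~\cite{Bo} has combined with
Brouwer's theorem in a similar way. What we add is control of the degree
as the Riemann surface degenerates. The twist estimate needed for this is
a variant of the Teichm\"uller--Wittich--Belinskii theorem~\cite{LV}, with
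twisting measured as in Minsky~\cite{Mi}. The lower bound for $d_g$ uses
the method of Li and Yau~\cite{LY}.

\section{General theory of embedded cromulent surfaces}

\subsection{The modulus}

A \emph{quadrilateral} will be a closed disc with a conformal structure on
its interior, whose boundary is divided into arcs $S_0,S_1,S_5,S_3$ in
that cyclic order. (The numbering follows~\cite{St}.) It has
\emph{modulus} $m$ if it is equivalent to a rectangle in which $S_0$ has
length $1$ and $S_3$ has length $m$. If $D$ denotes Dirichlet energy, then
\begin{equation}\label{eq-dirichlet}
 1/m=\inf\{D(u)\st u|_{S_0}=0,\;u|_{S_5}=1\},\qquad
 m=\inf\{D(v)\st v|_{S_1}=0,\;v|_{S_3}=1\}.
\end{equation}
Here $u$ and $v$ are continuous, and locally Lipschitz in the interior.

\begin{definition}
 Let $X$ be a smooth closed surface with an action of $G$ and an invariant
 conformal structure. A \emph{standard domain} is a quadrilateral
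 $F\subset X$ that meets each orbit exactly once and has the following
 property. If we attach $\mu\nu,\lambda\nu,\nu,\lambda^2\nu$ to
 $S_0,S_1,S_5,S_3$ respectively, then the stabiliser of any point of $F$
 is generated by the elements attached to the sides containing it.
\end{definition}

We need the following facts from~\cite[Sections 2.6, 3.2, 3.3 and
6.7]{St}. The surfaces $PX(a)$ and $EX(b)$ have standard domains, and each
side $S_j$ lies on a circle called $C_j$. The fixed set of $\mu\nu$ is
$C_0$, and that of $\nu$ is the disjoint union of $C_5$, $\mu(C_5)$ and
$\lambda(C_3)$. For $PX(a)$, the function $z$ identifies $F$ with the part
of the closed unit disc in the first quadrant. The sides $S_0,S_1,S_5,S_3$
become the circular arc, $[0,i]$, $[0,a]$ and $[a,1]$.

Write $a=e^{-t}$, and put
\[ k=\tanh t=\frac{1-a^2}{1+a^2},\qquad k'=\sqrt{1-k^2}=\frac{2a}{1+a^2}. \]
The map $z\mapsto-\log\overline z$ takes the quarter disc to the half-strip
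\[ H_t=\{z=\sigma+iy\st\sigma\geq 0,\;0\leq y\leq\pi/2\}\cup\{\infty\}, \]
with $S_0=\{\sigma=0\}$, $S_1=\{y=\pi/2\}$, $S_3=[0,t]$ and
$S_5=[t,\infty]$. The Schwarz--Christoffel integral
$\int(\sinh^2z-\sinh^2t)^{-1/2}dz$ maps $H_t$ to a rectangle. The sides
$S_0$ and $S_3$ get lengths $k'K(k')$ and $k'K(k)$, where $K$ is the
complete elliptic integral of the first kind. Thus $PX(a)$ has modulus
\[ m(a)=K(k)/K(k'). \]
We will use the following standard facts~\cite{AVV}:
\begin{equation}\label{eq-K}
 \frac{\pi}{2}<K(k)<\frac{\pi}{2k'},\qquad
 \log 4<K(k)+\log k'<\frac{\pi}{2},\qquad
 \frac{d\log(K(k)/K(k'))}{d\log(k/k')}=\frac{\pi}{2K(k)K(k')}.
\end{equation}
In particular, $a\mapsto m(a)$ is a decreasing bijection
$(0,1)\to(0,\infty)$.

\begin{lemma}\label{lem-modulus}
 If $X$ has a standard domain of modulus $m(a)$, then $X$ is equivariantly
 conformally equivalent to $PX(a)$.
\end{lemma}
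\begin{proof}
 Choose a conformal homeomorphism between the standard domains that
 matches up the sides. It preserves stabilisers, so it extends to an
 equivariant homeomorphism $X\to PX(a)$. This is conformal away from
 finitely many analytic arcs, and therefore everywhere.
\end{proof}

The orientation of $X$ does not matter here, because the central element
$\mu\nu$ reverses it.

\subsection{Orthogonal actions}

\begin{proposition}\label{prop-actions}
 Suppose that $G$ acts orthogonally on $S^3$, and that $X\subset S^3$ is an
 invariant smooth surface which is cromulent. Then the action is conjugate
 to the antipodal action or the mirror action.
\end{proposition}
\begin{proof}
 The corner $e_3=S_1\cap S_5$ is fixed by $\lambda$ and $\nu$, which act on
 its tangent plane as a quarter turn and a reflection. We can therefore
 complete $e_3$ to an orthonormal basis in which
 $\lambda(x)=(-x_2,x_1,x_3,\pm x_4)$ and $\nu(x)=(x_1,-x_2,x_3,\pm x_4)$.
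 The corner $S_3\cap S_5$ is fixed by $\lambda^2$ and $\nu$ but not by
 $\lambda$. This forces $\lambda(e_4)=-e_4$ and $\nu(e_4)=e_4$. The central
 involution $\mu\nu$ must now act by a sign on each of
 $\R\{e_1,e_2\}$, $\R e_3$ and $\R e_4$. It moves $e_3$, so the second sign
 is $-1$. It fixes a curve, so the first sign is $+1$. The two choices for
 the last sign give the two actions.
\end{proof}

\subsection{Area and perturbation}

\begin{lemma}\label{lem-area}
 An algebraic surface of degree at most $d$ has area at most $4\pi d$. Its
 intersection with any ball of radius $r$ has area at most $4\pi dr^2$.
\end{lemma}
\begin{proof}
 By Crofton's formula, the area is $2\pi$ times the expected number of
 intersections with a random great circle. On almost every great circle,
 the defining polynomial is a nonzero trigonometric polynomial of degree at
 most $d$, so it has at most $2d$ roots. A ball of radius $r\leq\pi/2$ is
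 met with probability $\sin^2r$.
\end{proof}

The \emph{dilatation} of a map of surfaces at a point is the ratio of the
singular values of its derivative. The next lemma is Moser's familiar
argument, and is valid for any metric on $S^3$.

\begin{lemma}\label{lem-flow}
 Suppose that $f_\theta=f+\theta E$ is regular for $0\leq\theta\leq 1$.
 Then the flow of $V_\theta=-E\,\nabla f_\theta/|\nabla f_\theta|^2$ gives a
 diffeomorphism $Z(f)\to Z(f+E)$. The logarithm of its dilatation is at
 most an absolute constant times the integral of
 \[ |\nabla E|/|\nabla f_\theta|+|E|\,|\nabla^2f_\theta|/|\nabla f_\theta|^2 \]
 along the relevant trajectory. The diffeomorphism commutes with any
 isometry that multiplies $f$ and $E$ by the same sign.
\end{lemma}
\begin{proof}
 The function $f_\theta$ is constant along trajectories, and the logarithm
 of the length of a tangent vector changes at a rate of at most
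 $|\nabla V_\theta|$.
\end{proof}

\section{The cubic family}

In this section we use the mirror action, and the notation
\[ c=\tanh^2t,\qquad s=\sinh t=e^\tau,\qquad
   \kappa=\epsilon c^3(1-c)^3=\epsilon(s+s^{-1})^{-6}\leq 1. \]
Thus $\tau$ runs over $\R$ as $c$ runs over $(0,1)$. The plan is to show
that the modulus of $QX(c)$ is close to that of $PX(e^{-t})$, and then to
deduce that the derivatives with respect to $\tau$ are also close.

\subsection{Coordinates}

Away from $(0,0,\pm1,0)$, we write $x_3=\tanh\sigma$ and
$(x_1,x_2,x_4)=(\omega_1,\omega_2,\omega_4)\sech\sigma$ with $\omega\in S^2$.
This identifies the round metric conformally with the product metric on
$\R\times S^2$. The equation for $QX(c)$ becomes
\begin{equation}\label{eq-beta}
 \omega_1^2-\omega_2^2=\beta(\sigma)\,\omega_4,\qquad\text{where}\qquad
 \beta(\sigma)=\kappa\cosh\sigma\,(\tanh^2\sigma-c).
\end{equation}
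We define $\psi(\sigma)\in(-\pi/2,\pi/2)$ by $\tan\psi=\beta/2$.

\begin{proposition}\label{prop-coords}
 The set $QX(c)$ is an algebraic surface, with standard domain
 $F=\{x\in QX(c)\st x_1,x_2,x_3,x_4\geq 0\}$. There are coordinates
 $(\sigma,\eta)\in[0,\infty)^2$ on $F\setminus S_1$ such that $S_1$ is
 approached as $\eta\to\infty$, and the other sides are
 \[ S_0=\{\sigma=0\},\qquad S_3=\{\eta=0,\;\sigma\leq t\},\qquad
    S_5=\{\eta=0,\;\sigma\geq t\}. \]
 The metric is conformal to $\rho^2d\sigma^2+d\eta^2$, where
 \[ \rho^2=\psi'(\sigma)^2+2R(R+\cosh\eta),\qquad
    R=\sqrt{\sin^2\psi+\sinh^2\eta}. \]
\end{proposition}
\begin{proof}
 For fixed $\sigma$, Lagrange multipliers show that~\eqref{eq-beta} defines
 a nonsingular curve in $S^2$, unless $\beta=0$ and $\omega_4=\pm1$. In that
 case $\sigma=\pm t$, and $\beta'(\pm t)\neq0$. At $(0,0,\pm1,0)$ the
 derivative of the cubic with respect to $x_4$ is nonzero. The cubic is
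 therefore regular.

 The group $G$ is generated by the sign changes of $x_1$, $x_2$ and $x_3$,
 together with $\lambda\nu(x)=(x_2,x_1,x_3,-x_4)$. On $F$, the condition
 $x_4=0$ implies $x_1=x_2$. It follows that $F$ meets each orbit once, and
 that the stabilisers are as required if we take $S_0,S_1,S_5,S_3$ to be
 the loci where $x_3,x_4,x_2,x_1$ vanish respectively.

 On $F\setminus S_1$ we put $z=(\omega_1+i\omega_2)/(1+\omega_4)$, so $z^2$
 lies in the upper half of the unit disc. We can thus write $z^2=\tan\zeta$,
 where $2\zeta=\psi+i\eta$ with $|\psi|<\pi/2$ and $\eta\geq0$. Then
 \[ \tan\psi=\frac{2\Re(z^2)}{1-|z|^4}=\frac{\omega_1^2-\omega_2^2}{2\omega_4}, \]
 so~\eqref{eq-beta} says precisely that $\psi=\psi(\sigma)$. When $\eta=0$
 we have $\omega_1=0$ or $\omega_2=0$ according as $\psi\leq0$ or
 $\psi\geq0$. As $\eta\to\infty$ we have $\omega\to(1,1,0)/\sqrt2$. This
 identifies $F$ with the disc obtained from $[0,\infty]^2$ by collapsing the
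 edge $\sigma=\infty$, with sides as described.

 The metric on $S^2$ is
 \[ \frac{4|dz|^2}{(1+|z|^2)^2}
   =\frac{d\psi^2+d\eta^2}{4|\sin\zeta\cos\zeta|\,(|\sin\zeta|+|\cos\zeta|)^2}
   =\frac{d\psi^2+d\eta^2}{2R(R+\cosh\eta)}, \]
 because $|\sin2\zeta|=R$ and $|\sin\zeta|^2+|\cos\zeta|^2=\cosh\eta$. Adding
 $d\sigma^2$ and rescaling gives the formula for $\rho$. Finally, $QX(c)$
 is connected, and indeed cromulent, by Lemma~\ref{lem-modulus}.
\end{proof}

\subsection{Comparison with the projective family}

Let $m(\tau)$ now denote the modulus of $F$, and let $m_0(\tau)$ be that of
$H_t$. Thus $m_0=K(k)/K(k')$ with $k=\sqrt c$ and $k/k'=e^\tau$. We put
$E(\tau)=\log(m(\tau)/m_0(\tau))$.

If we set $\epsilon=0$ in the formula for $\rho$, we get
$\rho_0^2=e^{2\eta}-1$. The substitution $\tan y=\rho_0$ makes
$\rho_0^2d\sigma^2+d\eta^2$ conformal to $d\sigma^2+dy^2$, so this
degenerate case is just $H_t$.

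\begin{lemma}\label{lem-close}
 We have $|E(\tau)|\leq 300\,\epsilon^{1/4}e^{-|\tau|/2}$.
\end{lemma}
\begin{proof}
 For $\sigma\geq0$ we have $|\sin\psi|\leq|\beta|/2\leq\kappa e^\sigma/2$. We
 also have $\beta'=(\beta+2\kappa\sech\sigma)\tanh\sigma$ and
 $\psi'=\frac12\beta'\cos^2\psi$, so
 $|\psi'|\leq|\sin\psi\cos\psi|+\kappa/2\leq\min(1,\kappa e^\sigma)$. As
 $\sinh\eta\leq R\leq\sinh\eta+|\sin\psi|$, we get
 \[ 0\leq\rho^2-\rho_0^2\leq\psi'^2+2\sin^2\psi+2|\sin\psi|\cosh\eta
     \leq 3\kappa e^\sigma\cosh\eta. \]

 Put $\delta=\sqrt\kappa$. We define a homeomorphism $F\to H_t$ by
 $(\sigma,\eta)\mapsto\sigma+iy$, where $T=\tan y$ is determined by
 $\rho_0^2=T^2+2\delta T$. Then $d\eta=\rho_1\,dy$ with
 $\rho_1=(T+\delta)/(1+\delta\sin2y)$, so the dilatation is
 $\Lambda=\max(\rho/\rho_1,\rho_1/\rho)$. On one side, we have
 \[ \rho_1/\rho\leq(T+\delta)/\rho_0\leq\sqrt{1+\delta/T}\leq1+\sqrt{\delta/y}. \]
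 For the other side, put $w=\sqrt{\delta/(T+\delta)}\leq\min(1,\sqrt{\delta/y})$.
 As $\cosh\eta\leq e^\eta\leq1+T+\delta$, we have
 \[ \rho^2/(T+\delta)^2\leq1+3e^\sigma(w^4+\delta w^2)\leq1+6e^\sigma w, \]
 so $\rho/\rho_1\leq(1+\delta)(1+3e^\sigma w)$. Together these give
 \[ \Lambda-1\leq8\kappa^{1/4}e^\sigma y^{-1/2}. \]

 The extremal functions in~\eqref{eq-dirichlet} for $H_t$ are the linear
 coordinates on the corresponding rectangle. Both have energy density
 proportional to $q=|\sinh(z-t)\sinh(z+t)|^{-1}$, where $z=\sigma+iy$.
 Pulling them back to $F$ multiplies the density by at most $\Lambda$, so
 \[ |E|\leq\int_{H_t}(\Lambda-1)q\Big/\int_{H_t}q. \]
 The denominator is $(1-c)K(k)K(k')\geq2/(1+s^2)$. For the numerator we use
 \[ |\sinh(z+t)|\geq\sinh(\sigma+t)\geq se^\sigma,\qquad
    |\sinh(z-t)|\geq|\sinh(\sigma-t)|^{3/4}(\sin y)^{1/4}. \]
 As $\int_\R|\sinh\sigma|^{-3/4}d\sigma<11$ and
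 $\int_0^{\pi/2}y^{-1/2}(\sin y)^{-1/4}dy<6$, the numerator is at most
 $528\kappa^{1/4}/s$. Hence
 $|E|\leq264\kappa^{1/4}(s+s^{-1})=264\,\epsilon^{1/4}(s+s^{-1})^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem-second}
 The functions $\log m$ and $\log m_0$ are differentiable in $\tau$, and
 their derivatives are Lipschitz with constant $10^6$.
\end{lemma}
\begin{proof}
 Define $\xi$ by $\sinh\sigma=s\xi$. In the coordinates $(\xi,\eta)$, the
 quadrilateral and its sides do not depend on $\tau$. The metric is
 $r^2d\xi^2+d\eta^2$, where
 \begin{gather*}
  r^2=\psi_\xi^2+\frac{2R(R+\cosh\eta)s^2}{1+s^2\xi^2},\qquad
  \psi_\xi=\frac{2\beta_\xi}{4+\beta^2},\qquad
  \sin^2\psi=\frac{\beta^2}{4+\beta^2},\\
  \beta=\frac{\kappa c\,(\xi^2-1)}{(1+s^2\xi^2)^{1/2}},\qquad
  \beta_\xi=\frac{\kappa c\,\xi\,(2+s^2+s^2\xi^2)}{(1+s^2\xi^2)^{3/2}}.
 \end{gather*}
 Say that a nonnegative function $A(\tau)$ has \emph{order $n$} if
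 $|A'|\leq nA$ and $|A''|\leq n^2A$. Sums, integrals and square roots of
 functions of order $n$ again have order $n$. Orders add in products, and
 taking a reciprocal at most doubles the order. Now fix $(\xi,\eta)$. The
 functions $s^{\pm2}$ have order $2$, so $c=(1+s^{-2})^{-1}$ and
 $1-c=(1+s^2)^{-1}$ have order $4$. Continuing, we obtain the following
 orders:
 \[ \begin{array}{|c|c|c|c|c|c|c|c|}\hline
  \kappa c&|\beta|&\beta_\xi&(4+\beta^2)^{-1}&\psi_\xi&R&r&r^{-1}\\ \hline
  28&32&42&128&170&192&390&780\\ \hline
 \end{array} \]
 Thus, for each fixed function $u$ of finite energy,
 $D_\tau(u)=\iint(r^{-1}u_\xi^2+r\,u_\eta^2)\,d\xi\,d\eta$ has order $10^3$.
 It follows that $\log D_\tau(u)-10^6\tau^2/2$ is concave. Taking infima
 in~\eqref{eq-dirichlet}, we see that $\pm\log m-10^6\tau^2/2$ is concave
 for both signs. This is equivalent to the claim for $m$, and the case
 $\epsilon=0$ gives the claim for $m_0$.
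\end{proof}

\subsection{The cubic family is universal}

\begin{proof}[Proof of Theorem~\ref{thm-cubic}]
 The function $\log m=\log m_0+E$ is continuous, $E$ is bounded, and
 $\log m_0$ is an increasing bijection of $\R$. Hence $m$ takes every
 positive value. By Lemma~\ref{lem-modulus} and the universality of the
 family $PX(a)$, every cromulent surface occurs. For uniqueness, it is
 enough to show that $(\log m)'>0$.

 Put $\gamma=\epsilon^{1/8}e^{-|\tau|/4}$ and $h=\gamma/50$.
 Lemma~\ref{lem-close} gives $|E(\tau\pm h)|\leq500\gamma^2$, and
 Lemma~\ref{lem-second} then gives
 \[ |E'(\tau)|\leq\frac{|E(\tau+h)-E(\tau-h)|}{2h}+10^6h\leq45000\,\gamma. \]
 If $\epsilon\leq10^{-48}$, this is at most $0.045\,e^{-|\tau|/4}$. On the
 other hand, \eqref{eq-K} shows that the smaller of $K(k)$ and $K(k')$ is
 less than $2$, and the larger is less than $2+|\tau|$. Thus
 \[ (\log m_0)'=\frac{\pi}{2K(k)K(k')}\geq\frac{\pi}{4(2+|\tau|)}
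    \geq\frac{\pi}{16}e^{-|\tau|/4}>|E'(\tau)|. \qedhere \]
\end{proof}

\section{The antipodal action}

Throughout this section $G$ acts by the antipodal action.

\subsection{The lower bound}

\begin{proposition}\label{prop-lower}
 If $X\subset S^3$ is an invariant smooth surface that is equivariantly
 isomorphic to $PX(a)$, then $\area(X)\geq\pi^2/m(a)$.
\end{proposition}
\begin{proof}
 The side $S_5$ is fixed by $\nu$, so $x_2=0$ there. The side $S_0$ is fixed
 by $\mu\nu$, so it is an arc of the circle $x_3=x_4=0$. One endpoint is
 fixed by $\lambda^2\nu$ and so has $x_1=0$. The interior points are not
 fixed by $\lambda\nu$ or $\lambda^3\nu$, so they have $x_1\neq\pm x_2$. It
 follows that $|x_2|\geq1/\sqrt2$ on $S_0$. The function
 $u=\max(0,1-\frac4\pi\arcsin|x_2|)$ is therefore $0$ on $S_0$ and $1$ on
 $S_5$. Its gradient has length at most $4/\pi$, so
 \[ 1/m(a)\leq D(u)\leq(4/\pi)^2\area(X)/16. \qedhere \]
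\end{proof}

Combining this with Lemma~\ref{lem-area} and~\eqref{eq-K}, we get
\[ d(a)\geq\frac{\pi K(k')}{4K(k)}>\frac{k'}{2}\log\frac4k, \]
which is the lower bound in Theorem~\ref{thm-antipodal}. It increases with
$a$, and at $a=0.991$ it exceeds $3.04$. As $EX(b)$ has degree three, this
disproves the conjecture.

\subsection{The upper bound}

We will deform the surface $EX^*=EX(1/\sqrt2)$ by adding about $n$ folds,
and then folding each of these about $n$ times. The two sets of folds
enter the equation additively, so the degree is only $O(n)$. In this
section $n$ is a large integer, and $C$ denotes positive constants
independent of $n$.

Call a function $f$ \emph{signed} if $f\lambda=f\mu=-f$ and $f\nu=f$. The
cubic $f^*$ defining $EX^*$ is signed and regular. Along any piecewise
linear path of signed regular functions starting at $f^*$, the zero sets
have standard domains by Lemma~\ref{lem-flow}, and their moduli vary
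continuously.

Put $p=(\sqrt2x_3-x_4)/\sqrt3$ and $q=(x_3+\sqrt2x_4)/\sqrt3$. The curve
$C_3\subset EX^*$ is the great circle $x_1=q=0$ (see~\cite[Section 7]{St}),
and it is disjoint from $\lambda(C_3)$. A signed function near
$C_3\cup\lambda(C_3)$ is the same as a function near $C_3$ that is even in
$x_1$ and $x_2$, and odd in $(p,q)$. We will describe all modifications
near $C_3$ only.

Near $C_3$ we have $f^*=qg_1+x_1^2g_2$, with $g_1$ and $g_2$ smooth and
$g_1\neq0$. Cutting off the second term in a thin neighbourhood of $C_3$
is a $C^1$-small change. After that we can multiply by a positive invariant
function, and change the overall sign if necessary. This gives a path of
signed regular functions from $f^*$ to a function $f_0$ which equals $q$ on
\[ U=\{x\st|x_1|<3\delta,\;|q|<3\delta\}, \]
for some small $\delta$ with $U\cap\lambda(U)=\emptyset$. We fix a constant
$\alpha\ll\delta$, and smooth even cutoff functions with values in $[0,1]$
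as follows:
\begin{itemize}
 \item $\chi(q)$ is $1$ for $|q|\leq\delta$, and $0$ for $|q|\geq2\delta$.
 \item $b_1(x_1)$ and $b_2(x_1)$ are supported where
  $\delta<|x_1|<2\delta$. We have $b_1=1$ near the support of $b_2$, and
  $b_2=1$ on some interval $I$.
 \item $b_3(r)$ is $0$ for $|r|\leq1/4$, and $1$ for $|r|\geq1/2$.
 \item $b_4(\theta)$ is $1$ for $|\theta|\leq\alpha/4$, and $0$ for
  $|\theta|\geq\alpha/2$.
\end{itemize}
We write $x_1=\sin\xi$ and
$(x_2,p,q)=\cos\xi\,(\cos s,\,\sin s\cos\phi,\,\sin s\sin\phi)$, with
$|\phi|<\pi/2$ where $p\neq0$. Put
\[ T=p^2+q^2,\qquad W=\frac{(p+iq)^2}{T+n^{-3}}=|W|e^{2i\phi},\qquad
   A=b_3(|W|)\,|W|^n, \]
and define
\begin{align*}
 f_1&=f_0-\alpha p\,\chi(q)\,b_1(x_1)\cos2n\xi\\
 f_2&=f_1-\tfrac14\alpha p\,\chi(q)\,b_2(x_1)\,b_3(|W|)\,b_4(\arg W)\Re(W^n).
\end{align*}
We extend our path by straight segments from $f_0$ to $f_1$ to $f_2$. The
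flows of Lemma~\ref{lem-flow} along this path fix $C_3$ pointwise.

We need three estimates for $A$ on $U$:
\begin{equation}\label{eq-A}
 |A_\xi|\leq C,\qquad|A_s|\leq Cn,\qquad
 A\geq1/C\quad\text{for}\quad1/n\leq s\leq\pi/2.
\end{equation}
To see these, put $x=1-|W|=n^{-3}/(T+n^{-3})$, so that
$|dA|\leq Cnx(1-x)^n\,|d\log T|$. On the support of $A$ we have
$|\partial_\xi\log T|\leq C$ and
$|\partial_s\log T|\leq2T^{-1/2}\leq Cn(nx)^{1/2}$. This gives the first
two estimates. The third holds because $x\leq C/n$ in the stated range.

\begin{lemma}\label{lem-robust}
 Every function $f$ on the path from $f^*$ to $f_2$ satisfies
 $|f|+|\nabla f|\geq n^{-3}$ and $\|f\|_{C^2}\leq n^C$.
\end{lemma}
\begin{proof}
 The upper bound is clear. For the lower bound, we need only consider the
 last two segments, at a point of $U$ where $|f|<n^{-3}$. Then
 $|q|<\delta$, so $\chi=1$ nearby. Suppose first that the term involving
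 $W$ vanishes near the point. The derivative of $f$ with respect to $q$,
 with $x_1$ and $\arg(x_2+ip)$ fixed, is then $1+O(\alpha)$, which suffices.

 Otherwise $|W|\geq1/4$ and $|\phi|\leq\alpha/4$, so $|p|\geq n^{-3/2}/2$.
 For some $\theta\in[0,1]$ we have
 \[ f/(\alpha p)=\alpha^{-1}\tan\phi-\cos2n\xi-\tfrac14\theta\,b_2b_4A\cos2n\phi. \]
 The left side is $O(n^{-3/2})$, so $|\cos2n\xi|\leq0.6$.
 By~\eqref{eq-A}, the $\xi$-derivative of the right side has absolute
 value at least $n$. It follows that $|f_\xi|\geq n^{-1/2}/C$.
\end{proof}

\begin{lemma}\label{lem-small}
 The modulus of $Z(f_2)$ is at most $C/n$.
\end{lemma}
\begin{proof}
 Where $x_1\in I$, $|\phi|\leq\alpha/8$ and $0<s\leq\pi/2$, the surface has
 equation
 \[ \cos2n\xi+\tfrac14A\cos2n\phi=\alpha^{-1}\tan\phi. \]
 There are at least $n/C$ intervals in the range of $\xi$ on which
 $\cos2n\xi$ runs monotonically between $-0.6$ and $0.6$. On each of them,
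 the left side has $\xi$-derivative of absolute value between $n$ and $3n$,
 and the equation has a unique solution $\xi(s,\phi)$. We thus have at least
 $n/C$ disjoint sheets. We restrict to the set of $\phi$ with
 $\sin2n\phi\geq1/2$, which has measure at least $1/C$. Implicit
 differentiation and~\eqref{eq-A} then give
 \[ |\xi_s|\leq C,\qquad|\xi_\phi|\geq(n^{-1}+A)/C. \]
 The metric on $S^3$ is $d\xi^2+\cos^2\xi\,(ds^2+\sin^2s\,d\phi^2)$. On a
 sheet, we therefore have $|\partial_s|\leq C$, and the area element
 $J\,ds\,d\phi$ satisfies $J\geq(n^{-1}+A)/C$. By~\eqref{eq-A} again,
 \[ \int_0^{\pi/2}|\partial_s|^2J^{-1}\,ds\leq C. \]

 Let $u$ be a competitor for $1/m$ in~\eqref{eq-dirichlet}, extended to an
 invariant function on $Z(f_2)$. At $s=0$ we are on $C_0$, so $u=0$. At
 $s=\pi/2$ we are at a fixed point of $\nu$ not lying on $\lambda(C_3)$, so
 $u=1$. The Cauchy--Schwarz inequality gives
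 $\int|\nabla u|^2J\,ds\geq1/C$ for each of our values of $\phi$.
 Integrating over $\phi$ and summing over the sheets, we get
 $16D(u)\geq n/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-antipodal}]
 Only the upper bound remains. Each vertex of our path is a sum of
 boundedly many terms. Up to the action of $G$, each term is a smooth
 function of $(x,W)$ that does not depend on $n$, multiplied by $1$,
 $\cos2n\xi$ or $\Re(W^n)$. These multipliers are polynomials in $(x,W,
 \overline W)$ of degree $O(n)$, and they have $C^2$ norm at most $n^C$ on
 $S^3$.

 By Jackson's theorem, a smooth function on a cube can be approximated in
 $C^2$ by polynomials of degree $n$, with error $O(n^{-M})$ for every $M$.
 Apply this to the smooth factors, leaving $f^*$ unchanged, and average
 over $G$ to restore the signs. By Lemmas~\ref{lem-robust}
 and~\ref{lem-flow}, the new path consists of regular functions, and the
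 final modulus changes by a factor of at most $2$. After multiplying by a
 power of the positive invariant function $T+n^{-3}$, the new path consists
 of polynomials of degree at most $Cn$. By Lemma~\ref{lem-small} and the
 intermediate value theorem, every modulus from $C/n$ up to that of $EX^*$
 occurs in degree at most $Cn$.

 Larger moduli occur in the family $EX(b)$. Indeed, on the side $S_5$ of
 $EX(b)$ we have $x_3\geq\sqrt{2b^2/(1+b^2)}$ by~\cite[Section 6.6]{St}.
 Thus $S_5$ lies within distance $r_0$ of $(0,0,1,0)$, where $r_0\to0$ as
 $b\to1$, while $S_0$ is at distance $\pi/2$. Let $r$ be the distance from
 that point, and let $u$ be $\log r/\log r_0$, truncated to lie in $[0,1]$.
 Lemma~\ref{lem-area} gives $D(u)\leq C/|\log r_0|$, so the modulus tends to
 infinity.

 We conclude that $d(a)\leq C(1+1/m(a))$. This is at most
 $C\log(2/(1-a))$ by~\eqref{eq-K}.
\end{proof}

\section{Surfaces without symmetry}\label{sec-all}

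Fix a closed oriented surface of genus $g\geq2$, with a pants decomposition
$\gamma_1,\dotsc,\gamma_N$, where $N=3g-3$. We write $X(\ell,\theta)$ for
the marked hyperbolic surface with Fenchel--Nielsen lengths $\ell_j$ and
twist angles $\theta_j$, so a Dehn twist changes $\theta_j$ by $2\pi$. These
are global coordinates on Teichm\"uller space. We refer to~\cite{Bu} for
this, and for the collar theorem and Bers' theorem.

The difficulty in Theorem~\ref{thm-all} is that a map of small dilatation
can change $\theta_j$ by a large amount if $\ell_j$ is small. We will
arrange for the distortion to be summable along each long collar.

\subsection{A twist estimate}

The annular cover of $X(\ell,\theta)$ associated to $\gamma_j$ is the flat
cylinder
\[ \{z=x+i\vartheta\st|x|<\pi^2/\ell_j\}/2\pi i\Z. \]
For $L>\ell_j$, the circles of hyperbolic length $L$ lie at flat distance
$(2\pi/\ell_j)\arcsin(\ell_j/L)$ from its ends. Given a quasiconformal map
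defined on $X(\ell,\theta)$, let $\beta$ be the Beltrami coefficient of its
lift to this cylinder, and put
\[ \Sigma_j=\sum_{n\in\Z}\;\sup_{n\leq x\leq n+1}|\beta|, \]
with $\beta=0$ outside the cylinder.

\begin{lemma}\label{lem-twist}
 There is an absolute constant $C_0$ with the following property. If a
 piecewise smooth homeomorphism $X(\ell,\theta)\to X(\ell',\theta')$
 preserves the markings and has dilatation at most $2$, then
 \[ \ell_j/2\leq\ell'_j\leq2\ell_j,\qquad
    |\theta'_j-\theta_j|\leq C_0(1+\Sigma_j). \]
\end{lemma}
\begin{proof}
 The first claim follows by comparing the moduli of the annular covers.

 For the second, lift the map to a map $\zeta$ between the covering strips,
 so $\zeta(z+2\pi i)=\zeta(z)+2\pi i$. It extends to the boundary lines. The
 angle $\theta_j$ is the difference in $\vartheta$ between the feet of the
 perpendiculars to the line $x=0$ from two lifts of pants curves. These
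 lifts lie on opposite sides, and are determined by the marking. Each is
 disjoint from its translate by $2\pi i$, so its ideal endpoints have
 $\vartheta$-coordinates within $\pi$ of that of the foot. The map $\zeta$
 carries these endpoints to the corresponding ones for $X(\ell',\theta')$.
 Also, $\Im\zeta$ is increasing on each boundary line, so $\Im(\zeta-z)$ is
 within $2\pi$ of its mean there. It is therefore enough to bound the total
 variation of
 \[ M(x)=\frac1{2\pi}\int_0^{2\pi}(\zeta-z)\,d\vartheta. \]
 As $2\zeta_{\overline z}=\zeta_x+i\zeta_\vartheta$ and
 $\int\zeta_\vartheta\,d\vartheta=2\pi i$, we have
 $M'(x)=\pi^{-1}\int\beta\,\zeta_z\,d\vartheta$.

 By repeated reflection, the map $e^z\mapsto e^\zeta$ extends to a
 $2$-quasiconformal homeomorphism of $\C$ fixing $0$. Such maps are
 uniformly quasisymmetric, so each band $n\leq x\leq n+1$ of the cylinder is
 sent into a band of bounded width. The image thus has bounded area, which
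 bounds the integrals of $|\zeta_z|^2$ and $|\zeta_z|$ over the band.
 Summing over $n$ gives $\int|M'|\,dx\leq C\Sigma_j$.
\end{proof}

\subsection{Corrugations}

The following is one stage of the Nash--Kuiper construction, with
parameters. Families of smooth objects are understood to be continuous in
the $C^\infty$ topology.

\begin{lemma}\label{lem-nash}
 Let $M\subset\R^3$ be a compact oriented surface with boundary, with induced
 metric $h$. Let $h_p>h$ be a family of metrics indexed by a compact metric
 space $P$. Let $\chi$ be a smooth function on $M$, supported in an open
 set $O\subset\R^3$ that misses $\partial M$. Then there is a family of
 diffeomorphisms $\Phi_p$ of $\R^3$, supported in a compact subset of $O$,
 such that $\Phi_p|_M$ induces a metric as close as we like to
 $h+\chi^2(h_p-h)$, uniformly on $M\times P$.
\end{lemma}
\begin{proof}
 Any positive definite form on $\R^2$ lies in the interior of a cone spanned
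 by three squares of linear forms. Using a partition of unity on
 $M\times P$, we can thus write $\chi^2(h_p-h)$ as a finite sum of terms
 $a_p^2\,dl^2$. Here $l$ is a coordinate function on a disc in $M$, and $a_p$
 has compact support in the part of that disc lying in $O$. We add these
 terms one at a time.

 For $b\in\R$, choose $b'$ with the same sign as $b$ such that
 $\sqrt{1+b'^2\cos^2t}$ has mean $\sqrt{1+b^2}$. This depends smoothly on
 $b$. Parametrise the graph of $b'\sin t$ at constant speed, as
 $(t+\Gamma_1(b,t),\Gamma_2(b,t))$ with $\Gamma_1(b,0)=0$. Then $\Gamma$ is
 smooth and $2\pi$-periodic in $t$, it vanishes for $b=0$, and
 \[ (1+\partial_t\Gamma_1)^2+(\partial_t\Gamma_2)^2=1+b^2,\qquad
    1+\partial_t\Gamma_1>0. \]
 Let $\iota$ be the embedding constructed so far, with unit normal
 $\mathbf n$. Take gradients in its induced metric, and evaluate $\Gamma$ at
 $(a_p|\nabla l|,\,Ll)$, where $L$ is large. Using coordinates on the disc,
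 put
 \[ \psi(x)=x+\frac{\Gamma_1\nabla l}{L|\nabla l|^2},\qquad
    \iota'(x)=\iota(\psi(x))+\frac{\Gamma_2}{L|\nabla l|}\,\mathbf n(\psi(x)). \]
 Differentiation shows that $\iota'$ adds $a_p^2\,dl^2+O(1/L)$ to the
 metric. The Jacobian of $\psi$ is $1+\partial_t\Gamma_1+O(1/L)>0$, and
 $\psi$ is the identity outside a compact subset of the disc, so it is a
 diffeomorphism. The same applies if we multiply $\Gamma_1$ by any constant
 in $[0,1]$. Thus $\iota'$ is a reparametrisation isotopic to the identity,
 followed by a normal graph of height $O(1/L)$. Both operations extend to
 $\R^3$ by cutting them off in a thin tubular neighbourhood. As $P$ is
 compact, one value of $L$ works for all $p$.
\end{proof}

\subsection{Bounded degree}

\begin{proof}[Proof of the first claim in Theorem~\ref{thm-all}]
 By Bers' theorem there is a constant $B$ such that every surface of genus
 $g$ has the form $X(\ell,\theta)$ with $\ell_j\leq B$ and $|\theta_j|\leq\pi$,
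 for one of finitely many pants decompositions. Fix one of these, and a
 point $\overline\ell\in[0,B]^N$. By compactness, it is enough to find a
 single degree that works whenever $\ell$ is near $\overline\ell$ and
 $|\theta_j|\leq\pi$.

 We may assume that $\overline\ell_j=0$ precisely for $j\leq k$. Put
 \[ \Sigma=10+\sum_{j>k}8\pi^2/\overline\ell_j,\qquad
    \Theta=\pi+C_0(1+\Sigma), \]
 \[ P=[0,\ell_0]^k\times\prod_{j>k}[\overline\ell_j/4,\,4\overline\ell_j]
      \times[-\Theta,\Theta]^N. \]
 We start with $\ell_0=1/2$, and will reduce it later. We identify
 $S^3$ with $\R^3\cup\{\infty\}$, and use a metric in the round conformal
 class that is Euclidean on a ball containing all our surfaces.

 \smallskip\noindent\textbf{Step 1: a surface with nodes.}
 Embed our surface in $\R^3$ as the boundary of a regular neighbourhood of
 the graph dual to the pants decomposition, so that the curves $\gamma_j$
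 are meridians. Pinch $\gamma_1,\dotsc,\gamma_k$ to points, giving a
 singular surface $Y$. Let $B_j(r)$ be the open ball of radius $r$ about the
 $j$'th node. We can arrange that the balls $B_j(3)$ are disjoint, and that
 $Y=Z(f)$, where $f$ is smooth, is regular away from the nodes, and equals
 $y_1^2+y_2^2-y_3^2$ in Euclidean coordinates centred on each $B_j(2)$. Put
 $M=Y\setminus\bigcup_jB_j(1)$, with induced metric $h$.

 For $p=(\ell,\theta)\in P$ and $j\leq k$, let $N_j\subset X(p)$ be the
 collar of $\gamma_j$ bounded by curves of length $1$. If $\ell_j=0$, we
 read this as a pair of cusps. Let $M(p)$ be the complement of the open
 collars. It is assembled from truncated right-angled hexagons, whose shapes
 vary smoothly up to and including $\ell_j=0$. We can therefore choose a
 family of diffeomorphisms $M\to M(p)$ for $p\in P$, compatible with the
 markings.

 We choose these to be conformal and rotation-equivariant on
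 $M\cap B_j(2)$. There is room for this: each half of $M\cap B_j(2)$ has
 flat width $\sqrt2\log2$, while the embedded annulus between the curves of
 lengths $1$ and $2$ has flat width at least $\pi$. We also require that the
 angle about the $y_3$-axis corresponds on both sides to a single angular
 coordinate on $N_j$. When $\ell_j=0$, this means that the angles measured
 from the seams on the two sides differ by $\theta_j$. The twist is thus
 absorbed in the map $M\to M(p)$.

 \smallskip\noindent\textbf{Step 2: the thick part.}
 Let $h_p$ be the pullback of the hyperbolic metric to $M$, multiplied by a
 constant so that $h_p>h$ for all $p$. Choose $\chi$ to be $0$ near the
 closures of the balls $B_j(3/2)$, and $1$ outside the balls $B_j(2)$. Then
 $h+\chi^2(h_p-h)$ is conformal to $h_p$ everywhere. Lemma~\ref{lem-nash}
 gives diffeomorphisms $\Phi_p$, equal to the identity on each $B_j(3/2)$,
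 such that $M(p)\to\Phi_p(M)$ has dilatation at most $1.1$.

 \smallskip\noindent\textbf{Step 3: opening the nodes.}
 Let $\chi_j$ be a radial cutoff that is $1$ on $B_j(1)$ and is supported in
 $B_j(3/2)$. Put
 \[ f_p=f\circ\Phi_p^{-1}-\sum_{j\leq k}\epsilon_j^2\chi_j. \]
 The set $Z(f_p)\cap B_j(1)$ is a piece of a hyperboloid of revolution. Its
 conformal length increases continuously to infinity as $\epsilon_j$
 decreases to $0$. We can therefore choose $\epsilon_j$, as a continuous
 function of $\ell_j$ vanishing at $0$, so that this piece is conformally
 equivalent to $N_j$.

 Now reduce $\ell_0$, so that all the $\epsilon_j$ are small. Then
 $|f_p|+|\nabla f_p|$ has a positive lower bound outside the balls $B_j(1)$,
 uniformly on $P$. In $B_j(3/2)\setminus B_j(1)$, we pass from the cone to
 $Z(f_p)$ by a $C^1$-small map that preserves the angle and the distance
 from the node. Let $P^+$ be the part of $P$ where all lengths are positive.
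 For $p\in P^+$ we obtain a homeomorphism $X(p)\to Z(f_p)$ that depends
 continuously on $p$. It is conformal on the collars $N_j$, and has
 dilatation at most $1.2$ elsewhere.

 \smallskip\noindent\textbf{Step 4: polynomials.}
 The family $(f_p)_{p\in P}$ is compact in $C^3(S^3)$. Given $\delta>0$, the
 Weierstrass theorem and a partition of unity on $P$ give a continuous family
 of polynomials $f_p+E_p$, of some fixed degree $d$, with
 $\|E_p\|_{C^3}\leq\delta$. By interpolating with finitely many fixed
 polynomials, we can also make $E_p$ vanish together with its first two
 derivatives at every node.

 Let $r$ be the distance to the nearest node, truncated at $1$. Then
 $|E_p|\leq C\delta r^3$ and $|\nabla E_p|\leq C\delta r^2$, where $C$ is
 independent of $p$ and $\delta$. Suppose that $\delta$ is small,
 $p\in P^+$ and $0\leq\vartheta\leq1$. The zero set of $f_p+\vartheta E_p$
 misses the nodes, and along it the gradient has length at least $r/C$ and
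 the Hessian is bounded. The vector field in Lemma~\ref{lem-flow} has length
 at most $C\delta r^2$, so $r$ changes by a bounded factor along
 trajectories. The lemma therefore gives a diffeomorphism from $Z(f_p)$ to
 the algebraic surface $X'_p=Z(f_p+E_p)$, with dilatation at most
 $1+C\delta r$.

 The composite $X(p)\to X'_p$ has dilatation at most $2$, and we claim that
 $\Sigma_j\leq\Sigma$ for all $j$. For $j>k$, this holds because the annular
 cover has width at most $8\pi^2/\overline\ell_j$ and $|\beta|\leq1/3$. For
 $j\leq k$, the complement of $N_j$ in the annular cover consists of two
 cylinders of width at most $\pi^2$. The bands that meet these contribute at
 most $8$. On $N_j$ we have $|\beta|\leq C\delta R$, where $R$ is the
 distance from the axis of the hyperboloid. Arc length on a meridian is
 $R\,dx$, so $\int R\,dx\leq2\sqrt2$ and $|d\log R/dx|\leq1$. The remaining
 bands therefore contribute at most $C\delta$, however long the collar is.
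 This proves the claim once $\delta$ is small.

 \smallskip\noindent\textbf{Step 5: hitting every surface.}
 Write $X'_p=X(\ell',\theta')$, using the marking constructed above. The map
 $p\mapsto(\ell',\theta')$ is continuous on $P^+$, and Lemma~\ref{lem-twist}
 gives
 \[ \ell_j/2\leq\ell'_j\leq2\ell_j,\qquad|\theta'_j-\theta_j|\leq\Theta-\pi. \]
 Consider a target $(\ell^*,\theta^*)$ with $|\theta^*_j|\leq\pi$ for all
 $j$, with $0<\ell^*_j\leq\ell_0/2$ for $j\leq k$, and with
 $\overline\ell_j/2\leq\ell^*_j\leq2\overline\ell_j$ for $j>k$. The box
 $\prod_j[\ell^*_j/2,2\ell^*_j]\times[-\Theta,\Theta]^N$ lies in $P^+$. Each
 coordinate of $(\ell',\theta')-(\ell^*,\theta^*)$ is nonpositive on the
 corresponding lower face of the box, and nonnegative on the upper face. By
 the Poincar\'e--Miranda form of Brouwer's theorem, there is a point where
 all these coordinates vanish. Then $X'_p$ has degree at most $d$ and is
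 conformally equivalent to $X(\ell^*,\theta^*)$.
\end{proof}

\subsection{Growth with the genus}

\begin{proof}[Proof of the second claim in Theorem~\ref{thm-all}]
 Let $X$ be an algebraic surface of genus $g$ and degree at most $d$. Let
 $\lambda_1$ be the first positive eigenvalue of the Laplacian for its
 hyperbolic metric. By Hersch's balancing lemma (see~\cite{LY}), there is a
 M\"obius transformation $\phi$ of $S^3$ whose four coordinates have mean
 zero for hyperbolic area on $X$. M\"obius transformations are projective, so
 $\phi(X)$ also has degree at most $d$. Using the coordinates as test
 functions and applying Lemma~\ref{lem-area}, we get
 \[ 4\pi(g-1)\lambda_1\leq\sum_{i=1}^4D(\phi_i)=2\area(\phi(X))\leq8\pi d. \]
 Wu and Xue~\cite{WX} proved that for each $\eta>0$ and all large $g$, there
 are closed hyperbolic surfaces of genus $g$ with $\lambda_1>3/16-\eta$.
 Hence $d_g\geq(3/32-o(1))g$, and this exceeds $g/11$ for large $g$.
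\end{proof}

\end{document}
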